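\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[The Hessian of the Green function and rectifiability]{The rank of the Hessian of the Green function and uniform rectifiability in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize uniform rectifiability by a Carleson estimate on one singular value of the Hessian of the Green function, in every codimension and for every Dahlberg--Kenig--Pipher (DKP) matrix of coefficients. In codimension larger than one, the earlier characterization of Feneuil and Li, based on the length of the gradient, was limited to the identity matrix. We determine exactly for which DKP matrices their estimate holds. We also prove that the elliptic measure of every weak DKP operator is $A_\infty$ on unbounded uniformly rectifiable sets of higher codimension.
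\end{abstract}

\maketitle

\noindent{\bf Keywords: uniform rectifiability, Green function, DKP operators, boundary Harnack principle}

\tableofcontents

\section{Introduction}

\subsection{State of the art}

The uniform rectifiability of a boundary, in the sense of David and Semmes \cite{DS}, can be read from the Green function $G$. For the Laplacian in a bounded uniform domain with $(n-1)$-Ahlfors regular boundary, Azzam \cite{Az} showed that it is equivalent to a Carleson estimate on $\nabla^2G/G$. Boundaries of dimension $d<n-1$ call for the degenerate operators of \cite{DFM1,DFM2}, whose model is $-\diver(D^{d+1-n}\nabla)$ with $D$ a regularized distance. For this operator, uniform rectifiability implies that the elliptic measure is $A_\infty$ \cite{DM2,F1} and that $\nabla\ln(G/D)$ satisfies a Carleson estimate \cite{DFM3}. Neither implication can be reversed in general \cite{DEM}.

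Feneuil and Li \cite[Theorem 1.17]{FL} obtained an equivalence in all codimensions by using $\nabla|\nabla G|$. Their theorem concerns $-\diver(D^{d+1-n}\A\nabla)$, where $\A$ is any DKP matrix if $d=n-1$, but $\A=I$ if $d<n-1$. They leave variable coefficients in higher codimension open, because the estimate of \cite{DFM3} was not available for them.

We treat all DKP matrices in all codimensions. The length of the gradient turns out to be the wrong quantity in this generality: it can fail to satisfy the Carleson estimate when the boundary is a line and $\A$ is constant. What persists is that $\nabla^2G$ is close to a matrix of rank at most $n-d-1$.

\subsection{The main results}

Throughout, $n\ge2$, $0<d<n$, and $\Omega\subset\R^n$ is a uniform domain. Its boundary $\Gamma$ is $d$-Ahlfors regular: it supports a measure $\sigma$ with $\sigma(B)\approx r^d$ for every \emph{boundary ball} $B=B(x,r)$, where $x\in\Gamma$ and $0<r<\diam\Gamma$. Fix $\beta>0$ and set
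\[
\delta=\dist(\cdot,\Gamma),\qquad D(X)=\Big(\int_\Gamma|X-y|^{-d-\beta}d\sigma(y)\Big)^{-1/\beta},\qquad d\nu=\delta^{d-n}dX .
\]
For functions defined in $\Omega$, integrals and suprema over a ball $B$ are taken over $B\cap\Omega$. We write $f\in CM$ if $\int_B|f|^2d\nu\le Cr^d$ for all boundary balls.

We consider
\[
L=-\diver(D^{d+1-n}\A\nabla),
\]
where $\A$ is real, bounded and uniformly elliptic, and need not be symmetric. The matrix $\A$ is \emph{DKP} if $\delta|\nabla\A|\in L^\infty\cap CM$. It is \emph{weak DKP} if
\[
\alpha(X):=\inf_{A\text{ constant}}\Big(\fint_{B(X,\delta(X)/2)}|\A-A|^2\Big)^{1/2}\in CM .
\]
DKP matrices are weak DKP by the Poincar\'e inequality. For a ball $B$ centered on $\Gamma$, let $\Sol(B)$ be the space of weak solutions of $Lu=0$ in $B\cap\Omega$ that vanish on $B\cap\Gamma$, and let $\Sol_+(B)$ be the set of positive ones. The Green function with pole $Y\in\Omega$ is denoted by $G^Y$. We only use that $G^Y\in\Sol_+(B)$ when $Y\notin B$.

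Let $m=\lfloor d\rfloor+1$. The $m$-th smallest singular value of an $n\times n$ matrix $M$ is
\[
s_m(M)=\min_{\dim V=m}\ \max_{v\in V,\ |v|=1}|Mv| .
\]
It is the distance, in operator norm, from $M$ to the matrices of rank at most $n-m$. For a positive function $u$ we set
\[
R_u=\frac{\delta^2\,s_m(\nabla^2u)}{u},\qquad Q_u=\frac{\delta^3\,\big|\nabla(|\nabla u|^2)\big|}{u^2}.
\]

\begin{theorem}\label{ThA}
Let $\A$ be any DKP matrix. The following are equivalent, where $B$ ranges over the boundary balls and $r$ is the radius of $B$.
\begin{enumerate}[(i)]
\item $d$ is an integer and $\Gamma$ is uniformly rectifiable.
\item There is $C$ such that $\int_BR_u^2\,d\nu\le Cr^d$ for all $B$ and all $u\in\Sol_+(2B)$.
\item There are $Y$ and $C$ such that $\int_BR_{G^Y}^2\,d\nu\le Cr^d$ whenever $Y\notin2B$.
\item There is $Y$ such that, for each $\eta>0$, we have $\nu(B\cap\{R_{G^Y}>\eta\})\le C_\eta r^d$ whenever $Y\notin2B$.
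\end{enumerate}
\end{theorem}

If $d=n-1$, then $s_m$ is the operator norm, and the equivalence of (i)--(iii) is contained in \cite[Theorem 1.13]{FL}. If $d<n-1$, the theorem is new to our knowledge, even for $\A=I$. The next result gives the exact range of validity of the Feneuil--Li estimates among DKP matrices.

\begin{theorem}\label{ThB}
Let $\A$ be any DKP matrix. With the same conventions, the following are equivalent.
\begin{enumerate}[(i)]
\item $d$ is an integer, $\Gamma$ is uniformly rectifiable, and $\delta^{n-d}LD\in CM$.
\item There is $C$ such that $\int_B\delta^4u^{-2}\big|\nabla|\nabla u|\big|^2d\nu\le Cr^d$ for all $B$ and all $u\in\Sol_+(2B)$.
\item There is $C$ such that $\int_BQ_u^2\,d\nu\le Cr^d$ for all $B$ and all $u\in\Sol_+(2B)$.
\item There are $Y$ and $C$ such that $\int_BQ_{G^Y}^2\,d\nu\le Cr^d$ whenever $Y\notin2B$.
\end{enumerate}
\end{theorem}

When $\Gamma$ is uniformly rectifiable, the proof shows that the condition on $LD$ has an algebraic meaning: up to an error in $CM$, the quadratic form of $\A$ is isotropic on the normal space to the plane that approximates $\Gamma$. By \eqref{LD} below, the condition is automatic if $d=n-1$ or if the symmetric part of $\A$ is scalar. Thus Theorem \ref{ThB} contains \cite[Theorem 1.17]{FL}. The condition fails if $\Gamma$ is the first coordinate axis of $\R^3$ and $\A=\operatorname{diag}(1,1,2)$.

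For rougher coefficients, solutions need not have second derivatives, but we can still prove the following.

\begin{theorem}\label{ThC}
Let $\Gamma$ be uniformly rectifiable and let $\A$ be weak DKP.
\begin{enumerate}[(a)]
\item The function $h\approx\delta$ defined in \eqref{defh} satisfies
\[
\int_B\delta^2\,|\nabla\ln(u/h)|^2\,d\nu\le Cr^d
\]
for all boundary balls $B$ and all $u\in\Sol_+(2B)$. If $d=n-1$ or $\A=I$, then $h=D$.
\item If $d\le n-2$ and $\Gamma$ is unbounded, the elliptic measure of $L$ belongs to $A_\infty(\sigma)$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier works and ideas of the proof}

The two cases of Theorem \ref{ThC}(a) in which $h=D$ are due to \cite{FLM} and \cite{DFM3}. We reprove them without using the $A_\infty$ property or a corona decomposition. Part (b) is an analogue of the theorem of Kenig and Pipher \cite{KP}. On general uniformly rectifiable sets of higher codimension it was known for $\A=I$ \cite{DM2,F1}, for matrices obeying a structural identity given in \cite{F1}, and for Carleson perturbations of these \cite{MP,FP}. Weak approximation results for the Green function are in \cite{DM1}. Carleson estimates for flat boundaries are in \cite{DLM1,DLM2}, under a block structure assumption when $d<n-1$.

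The proof has three steps. First, for a plane and a constant matrix, the relevant solution is $|t|\,g(t/|t|)$, where $t$ is the normal variable and $g$ solves an equation on the sphere. We glue these models into an approximate solution $h$. The idea of letting such a solution play the role of $|t|$ appears, for flat boundaries, in \cite{F2}. The geometric input is the flat approximation of $D$ from \cite{F1,FL}.

Second, we show that every positive solution is close to every approximate solution. As in \cite{DLM1}, we iterate a decay estimate over scales. Here the decay comes from the boundary Harnack principle for $L$ itself, so the boundary never has to be flattened.

Third, for the converse we follow the compactness scheme of \cite{DM1,FL}. The limit problem requires a new rigidity theorem. It starts from the classical fact that a gradient map of constant rank has affine fibers \cite{HN}.

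\subsection{Plan of the article}
Section \ref{S2} gathers known results. Sections \ref{S3} and \ref{S4} carry out the first two steps, and Section \ref{S5} deduces the direct implications. The converse implications occupy Sections \ref{S6} and \ref{S7}. Theorem \ref{ThC}(b) is proved in Section \ref{S8}.

\section{Definitions and known results}\label{S2}

\subsection{Geometry}
A domain is uniform if it satisfies the interior corkscrew and Harnack chain conditions. This is automatic when $d<n-1$; see \cite[Section 2.1]{FL}. We write $X_B$ for a corkscrew point of a boundary ball $B$, so $X_B\in B\cap\Omega$ and $\delta(X_B)\approx r$. The function $D$ is real analytic in $\Omega$, with $D\approx\delta$ and $|\nabla^jD|\le C_j\delta^{1-j}$. Ahlfors regularity gives
\begin{equation}\label{layer}
\nu(B\cap\{s<\delta\le2s\})\lesssim r^d\qquad\text{for all }s>0 .
\end{equation}
If $\Gamma$ is bounded, only the region $\delta\le10\diam\Gamma$ matters, and pointwise estimates are understood there. By \eqref{layer}, the set $\{\delta\ge c\diam\Gamma\}$ may be ignored when checking that a bounded function is in $CM$.

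For an integer $d$, let
\[
b\beta(x,r)=\frac1r\inf_P\Big(\sup_{\Gamma\cap B(x,r)}\dist(\cdot,P)+\sup_{P\cap B(x,r)}\dist(\cdot,\Gamma)\Big),
\]
where $P$ runs over affine $d$-planes. A set $\mathcal E\subset\Gamma\times(0,\diam\Gamma)$ is a \emph{Carleson set} if $\int_0^r\int_{\Gamma\cap B}\mathbf 1_{\mathcal E}(y,s)\,d\sigma(y)\frac{ds}s\le Cr^d$ for all boundary balls. By the bilateral weak geometric lemma \cite[Theorem I.2.4]{DS}, $\Gamma$ is uniformly rectifiable if and only if $\{b\beta>\epsilon\}$ is a Carleson set for every $\epsilon>0$.

We use uniform rectifiability through the following consequence of Tolsa's theorem on $\alpha$-numbers \cite{To}.

\begin{theorem}[{\cite[Theorem 3.1 and Corollary 3.8]{FL}}]\label{flat}
Let $\Gamma$ be uniformly rectifiable. There is a bounded $a_0\in CM$ with the following property. For each $X\in\Omega$ there are a $d$-plane $P_X$ and a number $c_X\approx1$ such that $D_X:=c_X\dist(\cdot,P_X)$ satisfies $D_X(X)\approx\delta(X)$ and
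\[
|\nabla^j(D-D_X)(X)|\le C_j\,\delta(X)^{1-j}a_0(X)\qquad\text{for all }j\ge0 .
\]
\end{theorem}

For $N\ge2$ we set
\begin{gather*}
U_N(X)=\{Z\in\Omega:\ |Z-X|<N\delta(X),\ \delta(Z)>\delta(X)/N\},\\
[f]_N(X)=\Big(\delta(X)^{-n}\int_{U_N(X)}|f|^2dZ\Big)^{1/2}.
\end{gather*}

\begin{lemma}\label{lemCM}
Let $f$ be bounded.
\begin{enumerate}[(a)]
\item If $f\in CM$, then $[f]_N\in CM$.
\item Let $Y\in\Omega$. If $\int_B|f|^2d\nu\le Cr^d$ for the boundary balls with $Y\notin2B$, then $f\in CM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Fubini's theorem. For (b), split $B$ into $B\setminus B(Y,r)$ and the sets $B\cap\{2^{-j-1}r\le|X-Y|<2^{-j}r\}$, $j\ge0$. Each piece lies in a ball of radius $s$ and at distance at least $s/2$ from $Y$, with $s=r$ or $s=2^{-j}r$ respectively. Its points with $\delta\ge s/100$ have $\nu$-measure $\lesssim s^d$. Its other points are covered by boundedly many boundary balls of radius $s/10$ whose doubles miss $Y$. The piece therefore contributes $O(s^d)$, and we sum over the pieces.
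\end{proof}

\subsection{Estimates for solutions}
Let $d\mu=\delta\,d\nu=\delta^{d+1-n}dX$. For a boundary ball $B$, let $W_0(B)$ be the completion of $C_c^\infty(B\cap\Omega)$ for the norm $\|\nabla\varphi\|_{L^2(\mu)}$. If $d\le n-1$, we have the Hardy inequality
\begin{equation}\label{hardy}
\int\delta^{-2}\varphi^2\,d\mu\le C\int|\nabla\varphi|^2d\mu,\qquad\varphi\in W_0(B).
\end{equation}
Indeed, by \cite{Le}, an open set whose boundary satisfies a uniform lower bound for the $d$-dimensional Hausdorff content, $d\le n-1$, admits the $L^2$ Hardy inequality with weight $\delta^{b}$ for all $b<d+2-n$. We apply this to $\R^n\setminus\Gamma$, intersected with a large ball if $\Gamma$ is bounded.

Besides the interior Harnack and Caccioppoli inequalities, we need the boundary H\"older estimate, the Carleson estimate and the boundary Harnack principle \cite[Sections 11 and 15]{DFM2}. They hold for measurable $\A$. There are $K\ge2$ and $\gamma\in(0,1)$ such that, for every boundary ball $B$ of radius $r$, every $v\in\Sol(B)$ and all $p,q\in\Sol_+(B)$,
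\begin{gather}
|v|\le C(\delta/r)^\gamma\|v\|_B\ \text{ in }\tfrac12B,\qquad\text{where }\|v\|_B^2=r^{-d-1}\int_Bv^2d\mu,\label{E1}\\
\sup_{B/K}p\le Cp(X_{B/K}),\qquad \sup_{B/K}\frac qp\le C\inf_{B/K}\frac qp .\label{E2}
\end{gather}
We record a standard consequence for solutions that change sign. From now on, $B'=B/(4K)$.

\begin{lemma}\label{BHP}
After decreasing $\gamma$, for $v\in\Sol(B)$, $p\in\Sol_+(B)$ and $0<\tau\le1$ we have
\[
\sup_{B'}\frac{|v|}p\le C\frac{\|v\|_B}{p(X_{B'})},\qquad \osc_{\tau B'}\frac vp\le C\tau^\gamma\sup_{B'}\frac{|v|}p .
\]
\end{lemma}

\begin{proof}
Let $\tilde v$ be the solution in $\frac14B\cap\Omega$ with $\tilde v-|v|\in W_0(\frac14B)$. The maximum principle and \eqref{E1} give $|v|\le\tilde v\le C\|v\|_B$. The second inequality in \eqref{E2} extends to $q\ge0$, by considering $q+\eta p$ and letting $\eta\to0$. With $q=\tilde v$ it gives the first claim.

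Now apply it in $\tau B'$ to $v-(\inf_{\tau B'}v/p)p$ and to $(\sup_{\tau B'}v/p)p-v$, and add the two results. The oscillation of $v/p$ decreases by a fixed factor when $\tau$ is divided by $K$, and we iterate.
\end{proof}

If $\delta\nabla\A$ is bounded, then on each ball $W=B(X,\delta(X)/10)$ the operator $\delta(X)^{n-d-1}L$ is uniformly elliptic with Lipschitz coefficients. Interior estimates \cite[Chapter 8]{GT} give $\delta|\nabla u|\lesssim u$ in $B$ for $u\in\Sol_+(2B)$, and
\begin{equation}\label{H2}
\int_W\delta^4|\nabla^2v|^2\,dX\lesssim\int_{2W}\big(v^2+\delta^2|\delta^{n-d}Lv|^2\big)\,dX
\end{equation}
whenever $v\in W^{1,2}(2W)$ and $Lv\in L^2(2W)$.

\section{A distance adapted to the operator}\label{S3}

In this section $\Gamma$ is uniformly rectifiable, $k=n-d$, and $\A$ is weak DKP.

\subsection{The flat model}
Let $k\ge2$, let $\Sp$ be the unit sphere of $\R^k$, and let $A$ be a constant elliptic $k\times k$ matrix. For a function $g$ on $\Sp$, let $T_Ag$ be the restriction to $\Sp$ of
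\[
\diver\big(|t|^{1-k}A\nabla[\,|t|\,g(t/|t|)\,]\big).
\]
This defines a second order elliptic operator on $\Sp$ with smooth real coefficients. We have
\[
T_A1(\theta)=\tr A-kA\theta\cdot\theta,\qquad\text{and we set}\quad\kappa(A)=\sup_{\Sp}|T_A1| .
\]
Thus $\kappa(A)=0$ exactly when the symmetric part of $A$ is scalar.

\begin{lemma}\label{model}
There is a unique $g_A$ with $T_Ag_A=0$ and $\fint_\Sp g_A=1$. It is positive, and $g_A(\theta)$ is smooth in $(A,\theta)$. Moreover $H_A(t)=|t|g_A(t/|t|)$ satisfies
\begin{equation}\label{lower}
\kappa(A)\le C\,\big\|\nabla(|\nabla H_A|^2)\big\|_{L^2(\Sp)},
\end{equation}
uniformly for $A$ in a compact set of elliptic matrices.
\end{lemma}

\begin{proof}
A vector field that is homogeneous of degree $1-k$ has the same flux through all spheres centered at $0$. Integrating its divergence over an annulus, we find that $\int_\Sp T_Ag=0$ for every $g$. By the Krein--Rutman theorem, $T_A$ has a positive eigenfunction, and integration shows that its eigenvalue is $0$. By the strong maximum principle, this function spans the kernel.

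It follows that $\widehat T_Ag=T_Ag+\fint g$ is injective from $C^{l+2,1/2}(\Sp)$ to $C^{l,1/2}(\Sp)$ for each $l$. It has index zero, so it is invertible. Hence $g_A=\widehat T_A^{-1}1$ depends smoothly on $A$.

Write $g=g_A$, $q=T_A1$ and $\kappa=\kappa(A)$. Since $q$ is a quadratic polynomial, all its norms are comparable to $\kappa$. From $1-g=\widehat T_A^{-1}q$ we get $\|g-1\|_{C^2}\lesssim\kappa$. Also, by the Poincar\'e inequality,
\[
\kappa^2\approx\int_\Sp q\,T_A(1-g)=\int_\Sp(T_A^*q)(1-g)\lesssim\kappa\,\|\nabla_\Sp g\|_{L^2}.
\]
The function $|\nabla H_A|^2=g^2+|\nabla_\Sp g|^2$ is homogeneous of degree $0$, and its gradient on $\Sp$ is $2(gI+\nabla_\Sp^2g)\nabla_\Sp g$. If $\kappa$ is less than a small constant $\kappa_0$, this gradient has length at least $|\nabla_\Sp g|$, and \eqref{lower} follows.

For $\kappa\ge\kappa_0$ it suffices, by compactness, to check that the right side of \eqref{lower} is not zero. If it were, $g^2+|\nabla_\Sp g|^2$ would be constant. Evaluating at a maximum and at a minimum of $g$ would give $g\equiv1$, and so $\kappa=0$.
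\end{proof}

Now let $A$ be an elliptic $n\times n$ matrix and $\Pi$ an orthogonal projection of rank $k$. Applying the lemma to $\Pi A\Pi$ on the range of $\Pi$ defines $g_{A,\Pi}$, $H_{A,\Pi}$ and $\kappa(A,\Pi)$. Using local orthonormal frames and uniqueness, we see that $g_{A,\Pi}(\theta)$ is smooth in $(A,\Pi,\theta)$, where $\theta$ is a unit vector in the range of $\Pi$. If $k=1$, we set $g_{A,\Pi}=1$ and $\kappa=0$. In all cases $Z\mapsto H_{A,\Pi}(\Pi Z)$ solves $\diver(|\Pi Z|^{1-k}A\nabla H)=0$ where $\Pi Z\ne0$.

\subsection{Gluing the models}
Let $\zeta\ge0$ be a smooth function with integral one, supported in the unit ball. Fix $\tau>0$ with $\tau D\le\delta/10$, and put
\[
\B(X)=\int\A(X-\tau D(X)Z)\,\zeta(Z)\,dZ .
\]
Then $\B$ is smooth and has the same ellipticity constants as $\A$. The mollification reproduces constants, so
\begin{equation}\label{dB}
\delta^j|\nabla^j\B|\le C_j\alpha\quad(j\ge1),\qquad\fint_{B(X,\delta(X)/4)}|\A-\B|^2\lesssim\alpha(X)^2 .
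\end{equation}
By Fubini's theorem, the bounded function $a=a_0+\alpha+|\A-\B|$ is in $CM$. When $\A$ is DKP, we also add $\delta|\nabla\A|$ to $a$.

The normal space can be recovered from two derivatives of the distance. Put $J(F)=(\nabla F,\frac12\nabla^2(F^2))$. Let $F=c\dist(\cdot,P)$ for a $d$-plane $P$, let $\Pi$ be the projection onto the normal space of $P$, and let $t=\Pi(Z-p)$ with $p\in P$. Then
\[
J(F)(Z)=(c\theta,c^2\Pi),\qquad\theta=t/|t| .
\]
The map $(A,c,\Pi,\theta)\mapsto(A,c\theta,c^2\Pi)$ is a smooth embedding. Hence there is a smooth function $\Phi$ on $\R^{n\times n}\times\R^n\times\R^{n\times n}$ such that
\[
\Phi(A,c\theta,c^2\Pi)=\ln g_{A,\Pi}(\theta)
\]
on the compact set where $c$ obeys the bounds for $c_X$ and $A$ either obeys the ellipticity bounds for $\A$ or equals $I$. Since $g_{I,\Pi}=1$, we may subtract $\Phi(I,\cdot)$ and assume that $\Phi(I,\cdot)=0$. If $k=1$ we take $\Phi=0$. Define
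\begin{equation}\label{defh}
h=D\exp\Phi(\B,J(D)),\qquad h_X=D_X\exp\Phi(\B(X),J(D_X)).
\end{equation}
Then $h\approx\delta$ and $|\nabla^jh|\le C_j\delta^{1-j}$. If $\Pi_X$ and $t$ are the normal projection and the normal variable of $P_X$, then $h_X=c_XH_{\B(X),\Pi_X}(t)$. In particular
\begin{equation}\label{exact}
\diver(D_X^{1-k}\B(X)\nabla h_X)=0\quad\text{and}\quad s_{d+1}(\nabla^2h_X)=0\qquad\text{in }\R^n\setminus P_X .
\end{equation}
The second identity holds because $\nabla h_X$ is constant in the $d$ directions of $P_X$ and in the direction of $t$.

Let $\ell\approx\delta(X)$, and let $Z$ be a point with $D(Z)\approx D_X(Z)\approx\ell$. At the point $Z$ we have
\begin{equation}\label{jets}
\sum_{j\le2}\ell^{j-1}|\nabla^j(h-h_X)|\lesssim\sum_{j\le4}\ell^{j-1}|\nabla^j(D-D_X)|+\sum_{j\le2}\ell^j|\nabla^j(\B-\B(X))| .
\end{equation}
To see this, rescale so that $\ell=1$. The derivatives of $h$ of order at most $2$ are smooth functions of the derivatives of $D$ of order at most $4$ and those of $\B$ of order at most $2$. The same functions give the derivatives of $h_X$ in terms of $D_X$ and $\B(X)$. All the arguments stay in a fixed compact set, so \eqref{jets} follows from the mean value theorem.

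\begin{proposition}\label{approx}
For $X\in\Omega$ and $0\le j\le2$,
\begin{equation}\label{hhX}
|\nabla^j(h-h_X)(X)|\lesssim\delta(X)^{1-j}a(X),\qquad|\diver(D^{1-k}\B\nabla h)|\lesssim\delta^{-k}a .
\end{equation}
If $\A$ is DKP, then almost everywhere $\delta^k|Lh|\lesssim a$ and
\begin{equation}\label{LD}
\delta(X)^k|LD(X)|\lesssim\kappa(\B(X),\Pi_X)+a(X).
\end{equation}
\end{proposition}

\begin{proof}
The first estimate is \eqref{jets} at $Z=X$, combined with Theorem \ref{flat} and \eqref{dB}. For the others, expand the divergence at $X$. Replace $D$ by $D_X$, $h$ by $h_X$, and the matrix by the constant $\B(X)$. The total error is $O(\delta^{-k}a)$. For $h$, what remains is zero by \eqref{exact}. For $D$, what remains is, up to sign,
\[
c_X^{2-k}|t|^{-k}\big(\tr(\Pi_X\B(X)\Pi_X)-k\B(X)\theta\cdot\theta\big).\qedhere
\]
\end{proof}

\section{Comparison with an approximate solution}\label{S4}

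In this section $d\le n-1$, and no rectifiability is assumed. The first proposition holds for measurable $\A$.

\begin{proposition}\label{first}
Let $h$ be locally Lipschitz, with $h\approx\delta$ and $|\nabla h|\lesssim1$. Suppose that, for some bounded $f\in CM$,
\begin{equation}\label{hyp}
\Big|\int D^{d+1-n}\A\nabla h\cdot\nabla\varphi\,dX\Big|\le\int f\,\Big(|\nabla\varphi|+\frac{|\varphi|}\delta\Big)d\mu,\qquad\varphi\in C_c^\infty(\Omega).
\end{equation}
Then $\int_{\frac54B}\delta^2|\nabla\ln(u/h)|^2d\nu\le Cr^d$ for all boundary balls $B$ and all $u\in\Sol_+(2B)$.
\end{proposition}

\begin{proof}
Fix $y\in\Gamma\cap\frac32B$. For $j\ge0$ put $r_j=2^{-j-2}r$, $B_j=B(y,r_j)$, and
\[
\epsilon_j^2=r_j^{-d-1}\int_{B_j}f^2d\mu,\qquad\eta_j=2^{-\gamma j}+\sum_{l=0}^j2^{-\gamma(j-l)}\epsilon_l .
\]
These numbers are bounded, and $\epsilon_{j+1}\lesssim\epsilon_j$.

\smallskip\noindent\emph{Step 1: exact solutions close to $h$.}
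By the Lax--Milgram theorem there is $\psi_j\in W_0(B_j)$ such that $h_j=h+\psi_j\in\Sol(B_j)$. Testing with $\psi_j$ and using \eqref{hyp} and \eqref{hardy}, we get
\begin{equation}\label{energy}
\int_{B_j}\big(|\nabla\psi_j|^2+\delta^{-2}\psi_j^2\big)d\mu\lesssim\epsilon_j^2r_j^{d+1}.
\end{equation}
The maximum principle gives $h_j\ge0$. Each component of $B_j\cap\Omega$ reaches $\partial B_j\cap\Omega$, where $h_j$ has the positive trace $h$. Hence $h_j>0$.

Fix a small $c_0>0$ that depends only on $K$ and the corkscrew constant. Call $j$ \emph{good} if $\epsilon_j\le\epsilon_*$. If $\epsilon_*$ is small enough, then \eqref{energy} and the interior Harnack inequality show that, for good $j$,
\begin{equation}\label{size}
h_j\approx r_j\quad\text{on }\tfrac12B_j\cap\{\delta\ge c_0r_j\},
\end{equation}
with constants independent of $\epsilon_*$.

\smallskip\noindent\emph{Step 2: for good $j$,}
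\begin{equation}\label{osc}
\osc_{B_j'}\ \ln(u/h_j)\lesssim\eta_j .
\end{equation}
Let $i\ge0$ be the smallest index such that $i,\dots,j$ are all good, and write
\[
\ln\frac u{h_j}=\ln\frac u{h_i}+\sum_{l=i}^{j-1}\ln\frac{h_l}{h_{l+1}} .
\]
By \eqref{E2} and Lemma \ref{BHP}, the first term has oscillation $\lesssim2^{-\gamma(j-i)}$ on $B'_j$. This is $\lesssim\eta_j$, because either $i=0$ or $\epsilon_{i-1}>\epsilon_*$.

For $i\le l<j$, the function $h_l-h_{l+1}=\psi_l-\psi_{l+1}$ belongs to $\Sol(B_{l+1})$, and $\|h_l-h_{l+1}\|_{B_{l+1}}\lesssim\epsilon_lr_l$ by \eqref{energy}. Lemma \ref{BHP} and \eqref{size} give
\[
\sup_{B'_{l+1}}\Big|\frac{h_l}{h_{l+1}}-1\Big|\le C\epsilon_l\le\frac12,\qquad\osc_{B_j'}\ \ln\frac{h_l}{h_{l+1}}\lesssim2^{-\gamma(j-l)}\epsilon_l,
\]
provided that $\epsilon_*$ is small. Summing over $l$ proves \eqref{osc}.

\smallskip\noindent\emph{Step 3: gradients.}
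Let $F=\delta|\nabla\ln(u/h)|$ and
\[
W_j(y)=\{X\in\Omega:\ |X-y|<2\delta(X),\ r_{j+1}<16K\delta(X)\le r_j\}.
\]
We claim that
\begin{equation}\label{whit}
r_j^{-n}\int_{W_j(y)}F^2dX\lesssim\eta_j^2 .
\end{equation}
The left side is bounded, by the Caccioppoli and Harnack inequalities. This settles the case where $j$ is not good.

Let $j$ be good, and let $\lambda$ be a value of $u/h_j$ in $B_j'$. The balls $B(X,\delta(X)/2)$ with $X\in W_j(y)$ lie in $B'_j$. On them, \eqref{size} and \eqref{osc} give $u\approx\lambda r_j$ and $|u-\lambda h_j|\lesssim\lambda r_j\eta_j$. Put $v=u-\lambda h=(u-\lambda h_j)+\lambda\psi_j$. The Caccioppoli inequality for the solution $u-\lambda h_j$, together with \eqref{energy}, yields
\[
r_j^{-n}\int_{W_j(y)}\big(|\nabla v|^2+r_j^{-2}v^2\big)dX\lesssim\lambda^2\eta_j^2 .
\]
Since $\nabla\ln(u/h)=u^{-1}(\nabla v-v\nabla h/h)$, we obtain \eqref{whit}.

\smallskip\noindent\emph{Step 4: summation.}
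The part of $\frac54B$ where $\delta>r/(64K)$ contributes $O(r^d)$ to $\int F^2d\nu$, again by the Caccioppoli and Harnack inequalities. Every other $X\in\frac54B\cap\Omega$ lies in $\bigcup_jW_j(y)$ for all $y$ in a subset of $\Gamma\cap\frac32B$ of measure $\approx\delta(X)^d$. By Fubini's theorem, \eqref{whit} and Young's inequality for sequences,
\[
\int_{\frac54B}F^2d\nu\lesssim r^d+\int_{\Gamma\cap\frac32B}\sum_j\epsilon_j(y)^2d\sigma(y)\lesssim r^d+\int_{2B}f^2\sum_{j:\,r_j>\delta}r_j^{-1}\,d\mu .
\]
The last integral is $\lesssim\int_{2B}f^2d\nu\lesssim r^d$.
\end{proof}

\begin{proposition}\label{second}
Assume that $\delta\nabla\A$ is bounded. Let $h\in C^2(\Omega)$ satisfy $h\approx\delta$, $|\nabla h|+\delta|\nabla^2h|\lesssim1$ and $\delta^{n-d}Lh\in CM$. Put
\[
E_{u,h}=\delta\Big|\frac{\nabla u}u-\frac{\nabla h}h\Big|+\delta^2\Big|\frac{\nabla^2u}u-\frac{\nabla^2h}h\Big| .
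\]
Then $\int_BE_{u,h}^2\,d\nu\le Cr^d$ for all boundary balls $B$ and all $u\in\Sol_+(2B)$.
\end{proposition}

\begin{proof}
Proposition \ref{first} applies with $f=\delta^{n-d}|Lh|$. It controls the first term $F$ of $E_{u,h}$ on $\frac54B$. Cover $B\cap\Omega$ by balls $W=B(X,\delta(X)/10)$, $X\in B\cap\Omega$, whose doubles have bounded overlap.

Fix $W$, and put $\lambda=\fint_{2W}u/h$ and $v=u-\lambda h$. Then $u\approx\lambda\delta$ on $2W$, and $Lv=-\lambda Lh$. The Poincar\'e inequality for $u/h$ gives $\int_{2W}v^2\lesssim\lambda^2\int_{2W}\delta^2F^2$. Since
\[
\frac{\nabla^2u}u-\frac{\nabla^2h}h=\frac1u\Big(\nabla^2v-v\,\frac{\nabla^2h}h\Big),
\]
estimate \eqref{H2} gives $\int_WE_{u,h}^2d\nu\lesssim\int_{2W}(F^2+f^2)d\nu$. We sum over $W$.
\end{proof}

\section{UR implies the Carleson estimates}\label{S5}

\begin{proof}[Proof of Theorem \ref{ThC}(a)]
Write $\A=\B+(\A-\B)$ and integrate the $\B$ term by parts. By \eqref{hhX}, the function $h$ of \eqref{defh} satisfies \eqref{hyp} with $f=Ca$. Proposition \ref{first} gives the result.
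\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)]
By Proposition \ref{approx}, Proposition \ref{second} applies to $h$. The function $s_m$ is homogeneous and $1$-Lipschitz, and $m=d+1$. So \eqref{exact} and \eqref{hhX} give
\[
R_u\le E_{u,h}+R_h\lesssim E_{u,h}+a,
\]
which proves (ii). Item (iii) is a special case of (ii), and (iv) follows by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)]
This time Proposition \ref{second} applies with $D$ in place of $h$. At a point $X$, let $p=\delta\nabla u/u$ and $M=\delta^2\nabla^2u/u$. Let $p_0,M_0$ be the same quantities for $D_X$. Then $M_0p_0=0$, $|p_0|\approx1$ and $|M_0|\lesssim1$. By Theorem \ref{flat}, $|p-p_0|+|M-M_0|\lesssim E_{u,D}+a_0$. Where $p\ne0$,
\[
\frac{\delta^2\big|\nabla|\nabla u|\big|}u=\Big|M\frac p{|p|}\Big|\le|M-M_0|+|M_0|\,\Big|\frac p{|p|}-\frac{p_0}{|p_0|}\Big|\lesssim E_{u,D}+a_0 .
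\]
The left side vanishes almost everywhere on $\{p=0\}$. This proves (ii). Item (iii) follows because $\delta|\nabla u|\lesssim u$, and (iv) is a special case of (iii).
\end{proof}

\section{The limit problem}\label{S6}

Recall that $m=\lfloor d\rfloor+1>d$. The following result involves no equation.

\begin{theorem}\label{rigid}
Let $\Omega$ be a connected open set whose boundary $\Gamma$ is unbounded, $d$-Ahlfors regular, and contains $0$. Let $u\in C(\overline\Omega)$ vanish on $\Gamma$ and be positive and real analytic in $\Omega$. Assume that
\begin{enumerate}[(a)]
\item for each $\tau>0$, $u(Z)\to\infty$ as $|Z|\to\infty$ with $Z\in\Omega$ and $\delta(Z)\ge\tau|Z|$;
\item $\dim\ker\nabla^2u\ge m$ everywhere in $\Omega$.
\end{enumerate}
Then $d$ is an integer and $\Gamma$ is a $d$-plane.
\end{theorem}

\begin{proof}
Let $\mathcal N(X)=\ker\nabla^2u(X)$. Let $l\ge m$ be the minimum of its dimension, and let $U$ be the open set where the minimum is attained.

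\smallskip\noindent\emph{Step 1: $u$ is affine on large sets.}
The map $\nabla u$ has constant rank on $U$. Locally its image is a manifold, whose tangent space at $\nabla u(X)$ is the range of $\nabla^2u(X)$, that is, $\mathcal N(X)^\perp$. So $\mathcal N$ is constant along each local fiber of $\nabla u$. It is also the tangent space of the fiber. Hence the local fiber through $X\in U$ is an open piece of the $l$-plane $V_X=X+\mathcal N(X)$.

Let $\Lambda_X$ be the component of $V_X\cap\Omega$ that contains $X$. By analyticity, $u$ agrees on $\Lambda_X$ with
\[
u_X(Z)=u(X)+\nabla u(X)\cdot(Z-X).
\]
The boundary of $\Lambda_X$ in $V_X$ lies in $\Gamma$, so $u_X$ vanishes on it. Thus $\Lambda_X$ is open and closed in the convex set $V_X\cap\{u_X>0\}$, and the two sets are equal.

\smallskip\noindent\emph{Step 2: $\Gamma$ contains planes.}
Suppose that $u_X$ is constant on $V_X$. Then $V_X\subset\Omega$ and $u$ is constant on $V_X$. For large $R$, the set $B(0,2R)\cap\{\delta<2\tau R\}$ is covered by $C\tau^{-d}$ balls of radius $4\tau R$. Covering $V_X\cap B(0,2R)\setminus B(0,R)$ requires $c\tau^{-l}$ such balls. Since $l>d$, for small $\tau$ the plane $V_X$ contains arbitrarily distant points with $\delta(Z)\ge\tau|Z|$. This contradicts (a).

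So $\Lambda_X$ is a half-plane, and its edge $P(X)=V_X\cap\{u_X=0\}$ is an $(l-1)$-plane contained in $\Gamma$. This forces $l-1\le d$, that is, $l=m$.

\smallskip\noindent\emph{Step 3: the edge does not move.}
The plane $P(X)$ depends smoothly on $X\in U$. For $X$ in a small ball $U_0\subset U$, parametrize it by
\[
\Psi(X,z)=p(X)+\sum_{i=1}^{m-1}z_ie_i(X),\qquad z\in\R^{m-1},
\]
with $p$ and $e_i$ smooth and the $e_i$ orthonormal. The map $\Psi$ takes its values in $\Gamma$, and $\mathcal H^m(\Gamma)=0$. So its differential has rank at most $m-1$ everywhere. Hence, for all $z$, the $X$-derivatives of $\Psi$ lie in the span of the $e_i(X)$. The same is then true of the derivatives of $p$ and of each $e_i$. It follows that this span is constant, and that $P(X)$ is a fixed plane $P\subset\Gamma$ for $X\in U_0$.

\smallskip\noindent\emph{Step 4: conclusion.}
For $p\in P$ and $X\in U_0$ we have $u_X(p)=0$, that is,
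\[
u(X)=\nabla u(X)\cdot(X-p).
\]
By analyticity this holds for all $X\in\Omega$. Therefore $u(p+s(X-p))=su(X)$ on the largest interval of $s>0$ around $1$ on which the point stays in $\Omega$. Since $u=0$ on $\Gamma$, this interval is $(0,\infty)$. Thus $\Omega$, and hence $\Gamma$, is invariant under all dilations centered on $P$.

If there were a point $z\in\Gamma\setminus P$, then $\Gamma$ would contain the $m$-dimensional set $\{(1-s)p+sz:\ p\in P,\ 0<s<1\}$. This is impossible, so $\Gamma=P$ and $d=m-1$.
\end{proof}

\section{The Carleson estimates imply UR}\label{S7}

\subsection{Compactness and the end of the proof of Theorem \ref{ThA}}
Assume (iv) of Theorem \ref{ThA}, and write $G=G^Y$. For $N\ge2$ put
\[
F_N=\mathbf 1_{\{R_G>1/N\}}+\delta|\nabla\A| .
\]
This function is in $CM$ by Lemma \ref{lemCM}(b). Call a pair $(x,r)\in\Gamma\times(0,\diam\Gamma)$ \emph{$N$-good} if
\[
Nr<\diam\Gamma,\qquad Y\notin B(x,Nr),\qquad\int_{B(x,Nr)\cap\{\delta>r/N\}}F_N^2\,d\nu\le\frac{r^d}N .
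\]
The pairs that are not $N$-good form a Carleson set. Indeed, the first condition excludes a bounded range of $\ln r$. The second excludes, for each $r$, a set of $x$ of measure $\lesssim(Nr)^d$. The third is handled by Chebyshev's inequality and Fubini's theorem. In particular, $N$-good pairs exist. By the bilateral weak geometric lemma, (i) follows from the next statement.

\begin{lemma}
For each $\epsilon>0$ there is $N$ such that, if $(x,r)$ is $N$-good, then $d$ is an integer and $b\beta(x,r)\le\epsilon$.
\end{lemma}

\begin{proof}
Suppose that for each $j\ge2$ the conclusion fails for some $j$-good pair. Translate and dilate this pair to $(0,1)$. Denote the rescaled objects by $\Omega_j$, $\Gamma_j$, $\sigma_j$, $\delta_j$, $D_j$, $\A_j$, $L_j$, and the rescaled Green function by $u_j$.

By \cite[Proposition 7.1]{FL}, along a subsequence, $\Omega_j$ and $\Gamma_j$ converge locally in Hausdorff distance to a uniform domain $\Omega_\infty$ and its boundary $\Gamma_\infty$. The set $\Gamma_\infty$ is unbounded, the $\sigma_j$ converge weakly to a $d$-Ahlfors regular measure on it, and the $D_j$ converge locally uniformly to the corresponding $D_\infty$. By the bounds on derivatives, $D_j\to D_\infty$ in $C^\infty_{loc}(\Omega_\infty)$. The $\A_j$ are locally uniformly Lipschitz and $\nabla\A_j\to0$ in $L^2_{loc}(\Omega_\infty)$. So we may assume that they converge locally uniformly to a constant matrix $\A_\infty$.

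Normalize $u_j(X_0)=1$ at a fixed $X_0\in\Omega_\infty$. By Harnack's inequality and interior estimates, a subsequence converges in $C^1_{loc}(\Omega_\infty)$ to a positive solution $u$ of
\[
\diver(D_\infty^{d+1-n}\A_\infty\nabla u)=0 .
\]
The coefficients are real analytic, and hence so is $u$. Apply \eqref{E1}, the first part of \eqref{E2} and a Harnack chain to $u_j$, and let $j\to\infty$. For all $R,\tau>0$ we get
\[
u(X)\le C_\tau\Big(\frac{\delta_\infty(X)}R\Big)^\gamma u(Z)\qquad\text{if }X,Z\in\Omega_\infty\cap B(0,R)\text{ and }\delta_\infty(Z)>\tau R .
\]
Fixing $Z$ shows that $u$ vanishes continuously on $\Gamma_\infty$. Taking $X=X_0$ and $R=2|Z|$ gives hypothesis (a) of Theorem \ref{rigid}.

Since $s_m$ is not convex in general, we need strong convergence of the Hessians. The convergence of the coefficients and of their gradients gives $L_j(u_j-u)=-L_ju\to0$ in $L^2_{loc}(\Omega_\infty)$. By \eqref{H2}, $\nabla^2u_j\to\nabla^2u$ in $L^2_{loc}(\Omega_\infty)$. The definition of good pairs implies that $s_m(\nabla^2u_j)\to0$ in measure on compact sets. So $s_m(\nabla^2u)\equiv0$, which is hypothesis (b).

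By Theorem \ref{rigid}, $d$ is an integer and $\Gamma_\infty$ is a $d$-plane. Then the numbers $b\beta(0,1)$ of $\Gamma_j$ tend to $0$, a contradiction.
\end{proof}

\subsection{Isotropy and the end of the proof of Theorem \ref{ThB}}
Assume (iv) of Theorem \ref{ThB}. Feneuil and Li proved, for every DKP matrix and every $d<n$, that this forces $d$ to be an integer and $\Gamma$ to be uniformly rectifiable \cite[Theorem 7.16 and the proof following it]{FL}. It remains to show that $\delta^kLD\in CM$, where $k=n-d$. By \eqref{LD}, it is enough to bound $\kappa(X):=\kappa(\B(X),\Pi_X)$ by a function in $CM$. We may assume that $k\ge2$.

Let $h$ be given by \eqref{defh}, and let $G=G^Y$. On a boundary ball $B$ with $Y\notin2B$ we have $\delta|\nabla G|\lesssim G$, and so $Q_h\lesssim Q_G+E_{G,h}$. The function $Q_h$ is bounded. Hence $Q_h\in CM$, by Proposition \ref{second} and Lemma \ref{lemCM}(b).

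To use \eqref{lower}, we must compare $h$ with $h_X$ all the way around $P_X$. Fix $X$, let $p$ be its projection on $P_X$, and let $\ell=|X-p|\approx\delta(X)$. Consider the tube
\[
\mathcal T=\{p+z+t:\ \Pi_Xz=0,\ \Pi_Xt=t,\ |z|<\ell,\ \ell/2<|t|<2\ell\}.
\]
Since $k\ge2$, each point of $\mathcal T$ is joined to $X$ by a path in $\mathcal T$ of length at most $6\ell$. Choose $N$, independent of $X$, so large that $\mathcal T\subset B(X,N\delta(X))$, and that $\delta(Z)\ge2\delta(X)/N$ whenever $Z\in\mathcal T\cap\Omega$ and $D(Z)\ge D_X(Z)/2$. Put $e=a(X)+[a]_{2N}(X)$.

The square of the distance to a plane is a quadratic polynomial. So Theorem \ref{flat} implies that $|\nabla^j(D^2)|\le C_j\delta^{2-j}a$ in $\Omega$ for all $j\ge3$. Let $\rho=D^2-D_X^2$, which has the same derivatives of order $j\ge3$ as $D^2$. By \eqref{dB} and the Sobolev embedding on the balls $B(Z,\delta(Z)/2)$,
\[
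\ell|\nabla^3\rho|+\ell^2|\nabla^4\rho|+\ell|\nabla\B|+\ell^2|\nabla^2\B|\lesssim e\qquad\text{on }U_N(X).
\]
Also $|\nabla^j\rho(X)|\lesssim\ell^{2-j}e$ for $j\le2$. Integrate along one of the paths above, starting from $X$. As long as the path stays in $U_N(X)$, we get
\begin{equation}\label{tube}
|\nabla^j\rho|\lesssim\ell^{2-j}e\quad(j\le4),\qquad|\nabla^j(\B-\B(X))|\lesssim\ell^{-j}e\quad(j\le2).
\end{equation}

Suppose that $e$ is small. Then \eqref{tube} gives $D\ge D_X/2$ along the path, so the path cannot leave $U_N(X)$. Therefore $\mathcal T\subset U_N(X)$, and \eqref{tube} holds on $\mathcal T$. As $D-D_X=\rho/(D+D_X)$, estimate \eqref{jets} gives $|\nabla^j(h-h_X)|\lesssim\ell^{1-j}e$ on $\mathcal T$ for $j\le2$. By \eqref{lower} and homogeneity,
\[
\kappa(X)\lesssim\Big(\fint_{\mathcal T}\ell^2\big|\nabla(|\nabla h_X|^2)\big|^2\Big)^{1/2}\lesssim a(X)+[a]_{2N}(X)+[Q_h]_N(X).
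\]
If $e$ is not small, the same bound holds because $\kappa$ is bounded. The right side is in $CM$ by Lemma \ref{lemCM}(a). This completes the proof of Theorem \ref{ThB}.\qed

\section{The elliptic measure}\label{S8}

We prove Theorem \ref{ThC}(b), so $k=n-d\ge2$. The weak DKP class is stable under transposition, so we may treat the adjoint $L^*$. By \cite{FP} (see also \cite[Theorem 1.3]{CY}), its elliptic measure is $A_\infty$ provided that
\begin{equation}\label{CME}
\int_B\delta^2|\nabla v|^2d\nu\le Cr^d
\end{equation}
for all boundary balls and all solutions of $L^*v=0$ in $\Omega$ with $|v|\le1$.

Call a vector field in $\Omega$ \emph{negligible} if it is the sum of a divergence free field and of $\delta^{1-k}V$, with $|V|$ bounded and in $CM$. Feneuil \cite{F1} constructed a function $b\approx1$, with $\delta|\nabla b|$ bounded and in $CM$, such that $bD^{1-k}\nabla D$ is negligible. We shall find $\tilde h\approx\delta$, with bounded gradient, such that $D^{1-k}\A\nabla\tilde h$ is negligible. For a matrix field $S$ we write $(\diver S)_i=\sum_j\partial_jS_{ij}$. This field is divergence free when $S$ is antisymmetric.

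\smallskip\noindent\emph{Step 1: the flat model.}
Fix $A$ and $\Pi$, and write $t=\Pi Z$, $\theta=t/|t|$ and $H=H_{A,\Pi}$. In the range of $\Pi$, the flux of $|t|^{1-k}\Pi A\nabla H$ through the unit sphere equals its flux through $\{H=1\}$, which is positive by ellipticity. In this section we renormalize $H$ by a positive factor, smooth in $(A,\Pi)$, so that the divergence free field
\[
F=|t|^{1-k}(A\nabla H-\theta)
\]
has zero flux. We claim that
\begin{equation}\label{pot}
F=\diver S+M\nabla\ln|t| .
\end{equation}
Here $S(t)$ is antisymmetric and homogeneous of degree $2-k$, $M$ is a constant antisymmetric matrix that vanishes if $k\ge3$, and both are smooth in $(A,\Pi)$.

The tangential part $F'=(I-\Pi)F$ equals $\diver(F'\otimes t-t\otimes F')$, by Euler's identity. The Hodge star identifies $\Pi F$ with a closed, dilation invariant $(k-1)$-form on $\R^k\setminus\{0\}$. Write this form as $\omega_1+d\ln|t|\wedge\omega_2$, with $\omega_1$ and $\omega_2$ forms on $\Sp$. Then $\int_\Sp\omega_1=0$ and $d\omega_2=0$. Hence $\omega_1=d\xi_1$.

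If $k\ge3$, we also have $\omega_2=d\xi_2$, and the form equals $d(\xi_1-d\ln|t|\wedge\xi_2)$. If $k=2$, then $\omega_2$ is a constant, and it produces the term $M\nabla\ln|t|$. Applying the Hodge star again gives \eqref{pot}. We take the primitives $\xi_i$ of least $L^2$ norm. They depend linearly on $\omega_i$, and the resulting $S$ does not depend on the choice of an orthonormal frame. This gives the smooth dependence.

\smallskip\noindent\emph{Step 2: gluing.}
Define $h$ as in \eqref{defh} with the new normalization. In the same way, choose smooth functions $\Phi_1,\Phi_2$ with antisymmetric values that equal $S(\theta)$ and $M$ at the points $(A,c\theta,c^2\Pi)$, with $\Phi_2=0$ if $k\ge3$. Put $\mathcal S=D^{2-k}\Phi_1(\B,J(D))$ and $\mathcal M=\Phi_2(\B,J(D))$. Comparing with the flat model at each point, as in \eqref{jets} and Proposition \ref{approx}, we get $\delta|\nabla\mathcal M|\lesssim a$ and
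\[
D^{1-k}(\A\nabla h-\nabla D)=\diver\mathcal S+\mathcal M\nabla\ln D+O(\delta^{1-k}a).
\]
Multiply by $b$ and put $\tilde h=bh$. The field $b\diver\mathcal S=\diver(b\mathcal S)-\mathcal S\nabla b$ is negligible, and so are $bD^{1-k}\nabla D$ and $D^{1-k}h\A\nabla b$. Hence $D^{1-k}\A\nabla\tilde h-b\mathcal M\nabla\ln D$ is negligible.

\smallskip\noindent\emph{Step 3: the extra term when $k=2$.}
Now write $M=b\mathcal M$. This matrix is bounded and antisymmetric, and $\delta|\nabla M|$ is bounded and in $CM$. Since $\delta^{-1}$ is locally integrable and $\mathcal H^{n-1}(\Gamma)=0$, we have $M\in W^{1,1}_{loc}(\R^n)$. Let $M_s$ be its convolution with $s^{-n}\zeta(\cdot/s)$. Let $\chi_s=\chi(D/s)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\nabla\ln D=-\int_0^\infty\nabla\chi_s\frac{ds}s$, so
\[
-M\nabla\ln D=\int_0^\infty\big[\diver(\chi_sM_s)+(M-M_s)\nabla\chi_s-\chi_s\diver M_s\big]\frac{ds}s .
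\]
The first term is divergence free. In the second, only $s\approx\delta(X)$ contributes, and $|M-M_s|(X)\lesssim\int_{B(X,s)}|X-Z|^{1-n}|\nabla M|\,dZ$. In the third, only $s\gtrsim\delta(X)$ contributes, and $|\nabla M_s(X)|\lesssim s^{-n}\int_{B(X,s)}|\nabla M|\,dZ$. So these two terms contribute $O(f/\delta)$, where
\begin{gather*}
f(X)=\int\mathcal K(X,Z)\,\delta(Z)|\nabla M(Z)|\,d\nu(Z),\\
\mathcal K(X,Z)=\frac{\delta(X)\,\delta(Z)\,|X-Z|^{1-n}}{\delta(X)+\delta(Z)+|X-Z|}.
\end{gather*}
By \eqref{layer}, $\int_{B(X,s)}\delta^{-1}dZ\lesssim s^n/(s+\delta(X))$. Therefore
\[
\int_{s\le|X-Z|<2s}\mathcal K(X,Z)\,d\nu(Z)\lesssim\frac{s\,\delta(X)}{(s+\delta(X))^2}.
\]
Summing over dyadic $s$ shows that $f$ is bounded. By Schur's test, it also shows that the symmetric kernel $\mathcal K$ defines a bounded operator on $L^2(\nu)$. Given a boundary ball $B$, the part of $f$ that comes from $Z\in2B$ thus has squared $L^2(\nu)$ norm $\lesssim r^d$. The remaining part is $O(\delta/r)$ on $B$. So $f\in CM$, and $D^{1-k}\A\nabla\tilde h$ is negligible for every $k\ge2$.

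\smallskip\noindent\emph{Step 4: proof of \eqref{CME}.}
We use the integration by parts of \cite{KP,F1}. For $0<\epsilon<r$, take a Lipschitz cutoff $0\le\phi\le1$, supported in $2B\cap\{\delta\ge\epsilon/2\}$ and equal to $1$ on $B\cap\{\delta\ge\epsilon\}$, with $|\nabla\phi|\lesssim r^{-1}+\epsilon^{-1}\mathbf 1_{\{\delta\le\epsilon\}}$. By \eqref{layer}, $\int(|\nabla\phi|+\delta|\nabla\phi|^2)d\mu\lesssim r^d$.

Let $\mathcal I=\int\delta|\nabla v|^2\phi^2d\mu$, which is finite. Testing $L^*v=0$ with $v\tilde h\phi^2$ gives
\[
\mathcal I\lesssim\Big|\int D^{1-k}\A\nabla\tilde h\cdot\nabla(v^2\phi^2)\,dX\Big|+\int\big(|\nabla\phi|+\delta\phi|\nabla\phi||\nabla v|\big)d\mu .
\]
The divergence free part of $D^{1-k}\A\nabla\tilde h$ does not contribute. So the first term is at most $2\int|V|(\phi^2|\nabla v|+|\nabla\phi|)d\mu$, with $|V|$ bounded and in $CM$. The Cauchy--Schwarz inequality now gives $\mathcal I\lesssim r^d+r^{d/2}\mathcal I^{1/2}$, so $\mathcal I\lesssim r^d$. Letting $\epsilon\to0$ proves \eqref{CME}, and with it Theorem \ref{ThC}(b).\qed

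\begin{thebibliography}{DFM3}

\bibitem[Az]{Az} J. Azzam, \emph{Harmonic measure and the analyst's traveling salesman theorem}, arXiv:1905.09057.

\bibitem[CY]{CY} M. Cao and K. Yabuta, \emph{Absolute continuity of degenerate elliptic measure}, arXiv:2109.04860.

\bibitem[DEM]{DEM} G. David, M. Engelstein and S. Mayboroda, \emph{Square functions, nontangential limits, and harmonic measure in codimension larger than 1}, Duke Math. J. 170 (2021).

\bibitem[DFM1]{DFM1} G. David, J. Feneuil and S. Mayboroda, \emph{Elliptic theory for sets with higher co-dimensional boundaries}, Mem. Amer. Math. Soc. 274 (2021).

\bibitem[DFM2]{DFM2} G. David, J. Feneuil and S. Mayboroda, \emph{Elliptic theory in domains with boundaries of mixed dimension}, Ast\'erisque 442 (2023); arXiv:2003.09037.

\bibitem[DFM3]{DFM3} G. David, J. Feneuil and S. Mayboroda, \emph{Green function estimates on complements of low-dimensional uniformly rectifiable sets}, Math. Ann. 385 (2023); arXiv:2101.11646.

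\bibitem[DLM1]{DLM1} G. David, L. Li and S. Mayboroda, \emph{Carleson measure estimates for the Green function}, Arch. Ration. Mech. Anal. 243 (2022).

\bibitem[DLM2]{DLM2} G. David, L. Li and S. Mayboroda, \emph{Carleson estimates for the Green function on domains with lower dimensional boundaries}, arXiv:2107.08101.

\bibitem[DM1]{DM1} G. David and S. Mayboroda, \emph{Approximation of Green functions and domains with uniformly rectifiable boundaries of all dimensions}, arXiv:2010.09793.

\bibitem[DM2]{DM2} G. David and S. Mayboroda, \emph{Harmonic measure is absolutely continuous with respect to the Hausdorff measure on all low-dimensional uniformly rectifiable sets}, arXiv:2006.14661.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

\bibitem[F1]{F1} J. Feneuil, \emph{Absolute continuity of the harmonic measure on low dimensional rectifiable sets}, J. Geom. Anal. 32 (2022); arXiv:2006.03118.

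\bibitem[F2]{F2} J. Feneuil, \emph{The Green function with pole at infinity applied to the study of the elliptic measure}, Anal. PDE 16 (2023).

\bibitem[FL]{FL} J. Feneuil and L. Li, \emph{A Green function characterization of uniformly rectifiable sets of any codimension}, Adv. Math. 430 (2023). Statement numbers refer to the arXiv version.

\bibitem[FLM]{FLM} J. Feneuil, L. Li and S. Mayboroda, \emph{Green functions and smooth distances}, Math. Ann. 389 (2024), 2637--2727.

\bibitem[FP]{FP} J. Feneuil and B. Poggi, \emph{Generalized Carleson perturbations of elliptic operators and applications}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2011.06574.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HN]{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. 81 (1959).

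\bibitem[KP]{KP} C. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. 45 (2001).

\bibitem[Le]{Le} J. Lehrb\"ack, \emph{Weighted Hardy inequalities beyond Lipschitz domains}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[MP]{MP} S. Mayboroda and B. Poggi, \emph{Carleson perturbations of elliptic operators on domains with low dimensional boundaries}, arXiv:2007.07492.

\bibitem[To]{To} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. Lond. Math. Soc. 98 (2009).

\end{thebibliography}

\end{document}
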